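\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\dO}{\mathcal{O}}
\newcommand{\ph}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{propABC}[thmABC]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
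\newtheorem{notation}[lemma]{Notation}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Rigidity of maps over a local base]{Rigidity of maps over a local base\\ and a converse to \'etale rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Tamagawa and of Achinger and Stix, a non-constant map between integral varieties in characteristic $p$ is determined up to Frobenius by the underlying map of sets and, if the target is quasi-affine, by its effect on \'etale fundamental groups. We prove the topological statement for maps with infinite image from an integral scheme of finite type over any Noetherian local ring to an arbitrary scheme. We also extend the \'etale statement to local bases, and we prove its converse: over a field of infinite transcendence degree, it holds for a target of finite type only if that target is quasi-affine. Along the way we show that the fundamental group of a connected variety in characteristic $p$ is invariant under extension of the algebraically closed base field if and only if all its regular functions are constant.
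\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\scriptsize\tableofcontents}

\section{Introduction}

A morphism of connected schemes induces a map of sets and a homomorphism of \'etale fundamental groups. In characteristic $p$ neither of them sees the Frobenius, and the uniqueness half of anabelian geometry asks whether anything else is lost.

For non-constant maps between integral varieties, possibly over two different fields, the answer is often no. Tamagawa \cite[Proposition~1.24]{Tam} proved that the homomorphism of fundamental groups suffices when the target is quasi-affine. Achinger and Stix \cite[Theorem~A]{AS} proved that the map of sets always suffices, which was known over finite fields \cite[Proposition~2.3]{Stix}. They also gave examples, a strictly henselian source and the target $\bP^1$, in which the hypotheses ``finite type'' and ``quasi-affine'' matter.

This note examines those two hypotheses. Topological rigidity turns out to need no assumption on the target, and the base field of the source can be replaced by a Noetherian local ring. Quasi-affineness, on the other hand, is necessary as well as sufficient for \'etale rigidity once the base field is large.

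\smallskip

Let $p$ be a prime. We write $\dO(X)$ for the ring of global functions on a scheme $X$, and $F_Y$ for the absolute Frobenius of an $\bF_p$-scheme $Y$. Base points are suppressed. As in \cite{AS}, morphisms are not required to respect base fields, and we consider the following conditions on two morphisms $f,g\colon Y\to X$ of connected $\bF_p$-schemes.
\begin{itemize}
\item[(a)] The homomorphisms $f_*,g_*\colon\pi_1(Y)\to\pi_1(X)$ are conjugate.
\item[(a$'$)] They agree after abelianization.
\item[(a$''$)] We have $f^*=g^*$ on $\rH^1_{\text{\'et}}(X,\bF_p)$.
\item[(b)] The underlying maps of sets $|f|$ and $|g|$ agree.
\item[(c)] We have $f\circ F_Y^a=g\circ F_Y^b$ for some $a,b\geq0$.
\end{itemize}
Call $X$ \textbf{\'etale rigid} if (a) implies (c) for all non-constant maps to $X$ from integral schemes of finite type over a field. Here is the main result.

\begin{thmABC}\label{thm:main}
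Let $X$ be a connected $\bF_p$-scheme. In \textup{(1)} and \textup{(2)}, let $Y$ be an integral scheme of finite type over a Noetherian local $\bF_p$-algebra $R$, and let $f,g\colon Y\to X$ be morphisms.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $f(Y)$ is infinite, then \textup{(b)} and \textup{(c)} are equivalent.
\item If $X$ is quasi-affine and $f^*t$ is not integral over $R$ for some $t\in\dO(X)$, then \textup{(a)}, \textup{(a$'$)}, \textup{(a$''$)} and \textup{(c)} are equivalent.
\item Suppose that $X$ is of finite type over a field $k$ and is defined over a subfield $k_0$ such that $k/k_0$ is not algebraic. Then
\[
X\text{ is \'etale rigid}\iff X\text{ is quasi-affine}.
\]
If $X$ is not quasi-affine, there are even two maps with infinite image from a smooth connected curve over $\bar k$ to $X$ which satisfy \textup{(a)} but neither \textup{(b)} nor \textup{(c)}.
\end{enumerate}
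\end{thmABC}

A subfield $k_0$ as in (3) always exists if $k$ has infinite transcendence degree over $\bF_p$. Over such fields, the quasi-affine schemes are therefore exactly the targets of finite type for which the five conditions are equivalent for all non-constant maps from integral varieties. Over an arbitrary field $k$, part (3) says that $X$ is quasi-affine if and only if its base change to the rational function field $k(\tau)$ is \'etale rigid.

\begin{rmk}\label{rmk:field}
Parts (1) and (2) contain \cite[Theorem~A]{AS}. Indeed, let $R$ be a field, let $\eta$ be the generic point of $Y$, and suppose that $f(y)\neq f(\eta)$. On an affine neighbourhood $U$ of $f(y)$ there is a function $t$ vanishing at $f(y)$ but not at $f(\eta)$. If $X$ is quasi-affine, we can take $U=X$ instead. Then $f^*t$ is a non-zero non-unit on $f^{-1}(U)$, hence transcendental over $R$. It has cofinite image in $\bA^1_R$, so it has infinite image in $\bA^1_{\bF_p}$. Thus $f(Y)$ is infinite.

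Part (2) is a modest extension of Tamagawa's result and is proved by the method of \cite{Tam} and \cite[\S4]{AS}. The main new assertions are (1) and (3).
\end{rmk}

The implications (c) $\Rightarrow$ (a) $\Rightarrow$ (a$'$) $\Rightarrow$ (a$''$) and (c) $\Rightarrow$ (b) are formal: Frobenius acts trivially on points and on \'etale covers, and $\rH^1_{\text{\'et}}(X,\bF_p)$ is the group of continuous characters $\pi_1(X)\to\bF_p$. The rest of (1) is contained in the following statement, which we prove in \S\ref{sec:top}. It also covers characteristic zero and mixed characteristic.

\begin{propABC}\label{prop:top}
Let $Y$ be an integral scheme with function field $L$, let $X$ be any scheme, and let $f,g\colon Y\to X$ satisfy $|f|=|g|$. Assume one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Y$ is of finite type over a Noetherian local ring, and $f(Y)$ is infinite.
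\item For some $y\in Y$, the ring $\dO_{Y,y}$ is Noetherian and $f(\Spec\dO_{Y,y})$ has at least three points.
\end{enumerate}
Then $f=g$ if $L$ has characteristic $0$, and $f\circ F_Y^a=g\circ F_Y^b$ for some $a,b\geq 0$ if $L$ has characteristic $p$.
\end{propABC}

For instance, an endomorphism of an integral Noetherian scheme of dimension at least two that fixes every point is the identity or a power of Frobenius.

For (3) we have to decide when the \'etale covers of a variety can move in families. The answer, proved in \S\ref{sec:cartier}, is that they move only when there are global functions to make them do so. Given a map $h\colon Y\to X$ of schemes over an algebraically closed field $k$, we say that $t\in\dO(X)$ is \emph{constant on $Y$} if its image in $\dO(Y_\red)$ lies in $k$.

\begin{thmABC}\label{thm:bc}
Let $k\subsetneq K$ be algebraically closed fields of characteristic $p$, and let $h\colon Y\to X$ be a $k$-morphism of connected $k$-schemes of finite type. The following are equivalent.
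\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $t\in\dO(X)$ is constant on $Y$.
\item The map $\pi_1(Y_K)\to\pi_1(X_K)$ factors through $\pi_1(Y_K)\to\pi_1(Y)$.
\end{enumerate}
In particular, $\pi_1(X_K)\to\pi_1(X)$ is an isomorphism if and only if $\dO(X_\red)=k$.
\end{thmABC}

Invariance of $\pi_1$ under such base change is classical for proper $X$ \cite[X, Corollaire~1.8]{SGA1}. For non-proper normal varieties it is known for the tame quotient \cite{Lan}. Theorem~\ref{thm:bc} gives the exact range in which it holds for the full group. For its proof we use the Cartier operator to attach global functions to a family of \'etale covers of the affine line. Such families have been studied by means of moduli spaces when the Galois group is a $p$-group \cite{Har} or cyclic-by-$p$ \cite{Zha}; here the group is arbitrary.

\medskip

The following examples show that the remaining hypotheses of Theorem~\ref{thm:main} cannot be omitted. For the integrality of $Y$, see \cite[\S1]{AS}.

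\begin{example}
Let $X=Y=\Spec R$ with $R=\bF_p[[z]]$. The identity and the automorphism $z\mapsto z+z^2$ satisfy (a) and (b), but not (c). So in (1) an image of positive dimension is not enough, and in Proposition~\ref{prop:top}(ii) two points are not enough. For $R=\bF_p[[z_1,z_2]]$, the identity and the exchange of the variables satisfy (a) but not (c). So in (2) an infinite image is not enough.
\end{example}

\begin{example}
Invert in $\bF_p[z]$ all monic irreducible polynomials that are not fixed by $z\mapsto z+1$. Infinitely many primes survive, by the Chebotarev theorem for $\bF_p(z)/\bF_p(z^p-z)$, and the translation fixes each of them. Thus (1) fails for Noetherian rings $R$ that are not local. It also fails for local rings that are not Noetherian. In the valuation ring of Hahn series over $\bF_{p^2}$ with a value group of infinite rank, conjugation of the coefficients fixes every ideal.
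\end{example}

\begin{example}
Part (3) fails without the assumption on $k$. Let $X$ be a smooth projective geometrically connected curve of genus $\gamma\geq2$ over $\bF_p$. Let $f,g\colon Y\to X$ be non-constant maps satisfying (a), where $Y$ is a smooth connected curve over an algebraically closed field $K$. A standard weight argument gives (c), as follows.

View $f,g$ as $K$-morphisms from the completion of $Y$ to $X_K$. Let $J$ be the Jacobian of $X_K$ and $\Phi$ its Frobenius endomorphism. By (a) there is a $\nu\in\widehat\bZ$ with $f_*=\Phi^\nu g_*$ on the $\ell$-adic Tate modules, for all $\ell\neq p$. Hence the endomorphism $f_*g^*$ of $J$ acts as $\deg(g)\Phi^\nu$. Taking determinants, we find that $p^{\gamma\nu}\in\prod_{\ell\neq p}\bZ_\ell^\times$ is a positive rational number, so it equals $p^m$ with $m\in\bZ$. The cyclotomic character of $\bF_p$ is injective, so $\gamma\nu=m$ and therefore $\nu\in\bZ$. After composing $f$ or $g$ with a power of Frobenius we have $\nu=0$. Then $f$ and $g$ differ by a translation of $J$ which preserves $X_K$. It acts trivially on $\rH^1(X_K,\bQ_\ell)$, so its Lefschetz number on $X_K$ is $2-2\gamma\neq0$. It thus has a fixed point, and $f=g$.

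We do not decide whether, over a finite field, the stronger property (a$''$) $\Rightarrow$ (c) forces $X$ to be quasi-affine.
\end{example}

\section{Preliminaries on function fields}

\subsection{Reminder on valuations}

We use two classical facts about a Noetherian local domain $R$ and a finitely generated field extension $L$ of $\Frac R$.
\begin{itemize}
\item[(V1)] If $R$ is not a field, then it is dominated by a discrete valuation ring with fraction field $L$ \cite[Proposition~7.1.7]{EGAII}.
\item[(V2)] If $L/\Frac R$ is finite, then the integral closure of $R$ in $L$ is a Krull domain with finitely many maximal ideals. This is the Mori--Nagata theorem \cite[(33.10)]{Nag}, applied to a finite $R$-algebra with fraction field $L$.
\end{itemize}

\subsection{Mobile functions}

Keep $R$ and $L$ as above, and let $\kappa$ be the residue field of $R$. For $u\in L$, let $\Gamma_u\subseteq\bP^1_R$ be the reduced closure of the image of $u\colon\Spec L\to\bP^1_R$.

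\begin{defi}
The element $u\in L$ is \textbf{mobile} if $\Gamma_u$ contains the closed fibre $\bP^1_\kappa$.
\end{defi}

Equivalently, $u$ lies in a valuation ring $O$ of $L$ which dominates $R$, and its residue class is transcendental over $\kappa$. Indeed, given such an $O$, the map $u\colon\Spec O\to\bP^1_R$ lands in $\Gamma_u$ and hits the generic point of $\bP^1_\kappa$. Conversely, take $O$ to dominate the local ring of $\Gamma_u$ at that point.

\begin{lemma}\label{lem:mobile}
Let $K\subseteq L$ be a subfield without mobile elements. Then there are finitely many local subrings $R_1,\dots,R_n$ of $L$ dominating $R$ with the following property: for every valuation ring $O$ of $L$ containing $R$, the ring $O\cap K$ is either $K$ or one of the $R_i\cap K$.
\end{lemma}

\begin{proof}
The algebraic closure $L_0$ of $\Frac R$ in $L$ is finite over $\Frac R$. Let $R'$ be the integral closure of $R$ in $L_0$, and let $R_1,\dots,R_n$ be its localizations at maximal ideals, see (V2).

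Let $u\in K$. The proper map $\Gamma_u\to\Spec R$ has finite closed fibre. By semicontinuity all its fibres are finite, so it is a finite map. Hence $u\in L_0$, and $\Gamma_u$ is the spectrum of a subring of $R'$. It follows that $u$ extends to a morphism $\Spec R'\to\bP^1_R$, so each $R_i$ contains $u$ or $u^{-1}$. This shows that $R_i\cap K$ is a valuation ring of $K$. It is completely integrally closed, because the Krull domain $R_i$ is, so its rank is at most one.

A valuation ring $O\supseteq R$ of $L$ contains $R'$, and therefore contains some $R_i$. It remains to note that the only rings between $R_i\cap K$ and $K$ are these two.
\end{proof}

\subsection{Comparing two maps}

\begin{notation}
For elements $u,w$ of a field of characteristic $p$, we write $u\sim w$ if $u^{p^a}=w^{p^b}$ for some $a,b\geq0$. In characteristic $0$, we let $u\sim w$ mean $u=w$.
\end{notation}

We will compare maps one function at a time. The next lemma makes the exponents independent of the function.

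\begin{lemma}\label{lem:exp}
Let $\ph,\psi\colon A\to L$ be ring homomorphisms to a field of characteristic $p$. Let $t\in A$ be such that $\ph(t)$ is transcendental over $\bF_p$ and $\ph(t)^{p^a}=\psi(t)^{p^b}$. If $s\in A$ satisfies $\ph(s+t^n)\sim\psi(s+t^n)$ for infinitely many $n\geq1$, then $\ph(s)^{p^a}=\psi(s)^{p^b}$.
\end{lemma}

\begin{proof}
Composing $\ph$ and $\psi$ with powers of Frobenius, we may assume that $a=b=0$. Put $u=\ph(t)=\psi(t)$. By (V1), the field $\bF_p(u,\ph(s),\psi(s))$ has a discrete valuation $v$ with $v(u)<0$. For large $n$, both $\ph(s)+u^n$ and $\psi(s)+u^n$ have valuation $nv(u)\neq0$. A relation $\sim$ between them must then have equal exponents, and so $\ph(s)=\psi(s)$.
\end{proof}

The following observation replaces separatedness of the target.

\begin{lemma}\label{lem:generic}
Let $Y$ be an integral scheme with function field $L$. If $f,g\colon Y\to X$ agree on $\Spec L$ and $|f|=|g|$, then $f=g$.
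\end{lemma}

\begin{proof}
An affine open $U\subseteq X$ has the same preimage $V$ under both maps. If $V\neq\emptyset$, the two homomorphisms $\dO(U)\to\dO(V)$ agree, because $\dO(V)\subseteq L$.
\end{proof}

\section{Topological coincidence over a local base}\label{sec:top}

In this section we prove Proposition~\ref{prop:top}. A mobile function is non-constant on some curve in the closed fibre of a proper model of $Y$. We compare the two maps on that curve, and then spread the comparison to the whole model along divisors which meet the curve. Only the prime field is used, which is why the target can be arbitrary.

\subsection{Curves: counting points}

The following count is the one used in \cite[\S2]{Stix} and \cite[\S3.4]{AS}.

\begin{lemma}\label{lem:count}
Let $E$ be a smooth connected curve over an algebraically closed field $\Omega$ of characteristic $p$, and let $u,w\colon E\to\bP^1_\Omega$ be $\Omega$-morphisms with $u$ non-constant. Suppose that $w(e)$ is conjugate to $u(e)$ over $\bF_p$ for all but finitely many $e\in E(\Omega)$ with $u(e)\in\overline\bF_p$. Then $u\sim w$ in $\Omega(E)$.
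\end{lemma}

\begin{proof}
The map $u$ omits only finitely many values. So $w$ is not identically $\infty$, and there are at least $p^d-O(1)$ points $e$ at which $u(e)$ and $w(e)$ are conjugate elements of $\bF_{p^d}$. Each of these points is a zero of one of the functions
\[
w-u^{p^m},\qquad u-w^{p^m},\qquad 0\leq m\leq d/2.
\]
If $u\not\sim w$, such a function has at most $p^m(\deg u+\deg w)$ zeros. This gives $p^d=O(p^{d/2})$ as $d\to\infty$, which is false.
\end{proof}

\subsection{Spreading from a curve}

\begin{prop}\label{prop:spread}
Let $Z$ be an integral Noetherian scheme with function field $L$, and let $u,w\in L$ extend to morphisms $Z\to\bP^1_\bZ$. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|u|=|w|$ on a dense open subset $V\subseteq Z$, and
\item there are a smooth connected curve $E$ over an algebraically closed field $\Omega$ and a morphism $E\to Z$ such that the induced map $u_E\colon E\to\bP^1_\Omega$ is non-constant.
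\end{enumerate}
Then $u\sim w$.
\end{prop}

Note that the curve is not required to meet $V$.

\begin{proof}
A proper closed subset of $Z$ contains only finitely many points of codimension one. Hence almost all such points lie in $V$, and an element of $L$ which vanishes at infinitely many of them is zero.

Suppose that $P\in\bZ[T]$ is non-zero in $\Omega[T]$, and that $e\in E(\Omega)$ is a point for which $u(e)\in\Omega$ is a root of $P$. In the local ring of $Z$ at the image of $e$, the element $P(u)$ is a non-unit. It is non-zero, since it is so on $E$. By Krull's principal ideal theorem we may choose a point
\[
z(P,e)\in Z
\]
of codimension one which specializes to the image of $e$ and at which $P(u)$ vanishes. If this point lies in $V$, then by (i) the function $w$ is regular there and $P(w)$ vanishes there too.

\smallskip
\noindent\emph{Case 1: $\Omega$ has characteristic $0$.}
For almost all $n\in\bZ$ there is a point $e_n$ with $u(e_n)=n$. The points $z(T-n,e_n)$ have residue characteristic $0$, so they are distinct. At almost all of them, both $u$ and $w$ take the value $n$. Hence $u=w$.

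\smallskip
\noindent\emph{Case 2: $L$ has characteristic $p$.}
For $e\in E(\Omega)$ with $u(e)\in\overline\bF_p$, let $P_e\in\bF_p[T]$ be the minimal polynomial of $u(e)$, and put $z_e=z(P_e,e)$. As $z_e$ determines $P_e$, the assignment $e\mapsto z_e$ has finite fibres. So $z_e\in V$ for almost all of these infinitely many $e$. For such $e$, the values $u(z_e)$ and $w(z_e)$ in the residue field of $z_e$ are both roots of $P_e$, and thus
\[
w(z_e)=u(z_e)^{p^m}\qquad\text{for some }m=m(e)\geq0.
\]
The equalizer of the two morphisms $w,u^{p^m}\colon Z\to\bP^1_{\bF_p}$ is closed, so also $w(e)=u(e)^{p^m}$. Lemma~\ref{lem:count} now gives $a,b$, independent of $e$, with $u_E^{p^a}=w_E^{p^b}$. Evaluating at $e$, we see that $P_e$ divides $T^{p^a}-T^{p^{m+b}}$. Therefore
\[
u(z_e)^{p^a}=u(z_e)^{p^{m+b}}=w(z_e)^{p^b}.
\]
This holds for infinitely many $z_e$, so $u^{p^a}=w^{p^b}$.

\smallskip
\noindent\emph{Case 3: $L$ has characteristic $0$ and $\Omega$ has characteristic $p$.}
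The set $\Sigma$ of points of $Z$ of codimension one and residue characteristic $p$ is finite. Choose $e$ with $u(e)\in\overline\bF_p$ whose image in $\bP^1_\bZ$ is not in $u(\Sigma)$. Let $P\in\bZ[T]$ be any lift of the minimal polynomial of $u(e)$. By the choice of $e$, the points $z(P+pn,e)$ for $n\in\bZ$ do not lie in $\Sigma$. So they have residue characteristic $0$, and they are distinct. At almost all of them, $P(u)$ and $P(w)$ both take the value $-pn$. Hence $P(u)=P(w)$. The same holds for the lift $P+pT$, and subtracting gives $u=w$.
\end{proof}

\subsection{Reduction to mobile functions}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
Let $\eta$ be the generic point of $Y$, let $K$ be the residue field of $f(\eta)=g(\eta)$, and let $\ph,\psi\colon K\to L$ be induced by $f,g$. By Lemma~\ref{lem:generic}, it suffices to show that $\ph$ and $\psi$ agree up to Frobenius (or agree, in characteristic $0$).

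In case (i), let $R$ be the base ring, and replace $Y$ by an affine open whose image is infinite and contained in an affine open of $X$. In case (ii), replace $Y$ by the spectrum of $R=\dO_{Y,y}$. In both cases we replace $R$ by its image in $L$, and $X$ by the reduced closure of $f(\eta)$ in an affine open containing $f(Y)$. Thus $X=\Spec A$ for a domain $A$ with fraction field $K$.

\smallskip
\noindent\emph{Step 1: the field $\ph(K)$ contains a mobile element.}
Suppose not, and identify $K$ with $\ph(K)$. Every point of $Y$ is the centre of a valuation ring $O\supseteq R$ of $L$, and its image under $f$ is the centre of $O\cap K$ on $A$. By Lemma~\ref{lem:mobile} the set $f(Y)$ is finite, which settles case (i). In case (ii) we have $A\subseteq R$. Since $R_i$ dominates $R$, the centre of $R_i\cap K$ on $A$ is the image of the closed point of $Y$. So $f(Y)$ has at most two points, again a contradiction.

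\smallskip
\noindent\emph{Step 2: if $t\in K$ and $\ph(t)$ is mobile, then $\ph(t)\sim\psi(t)$.}
Put $u=\ph(t)$ and $w=\psi(t)$. Choose an integral projective $R$-scheme $\overline Y$ containing $Y$ as a dense open. Let
\[
Z\subseteq\overline Y\times_R\bP^1_R\times_R\bP^1_R
\]
be the reduced closure of the graph of $(u,w)$. If $t$ is regular on the dense open $U\subseteq X$, then $V=f^{-1}(U)=g^{-1}(U)$ is a dense open of both $Y$ and $Z$. On $V$ we have $u=t\circ f$ and $w=t\circ g$, so $|u|=|w|$ there.

The map $u\colon Z\to\bP^1_R$ is proper, so its image is $\Gamma_u$. Since $u$ is mobile, $Z_{\bar\kappa}\to\bP^1_{\bar\kappa}$ is surjective. It is thus non-constant on some locally closed smooth connected curve in $Z_{\bar\kappa}$, and Proposition~\ref{prop:spread} applies.

\smallskip
\noindent\emph{Step 3: passage to all of $K$.}
By Step 1, there are $t\in K$ and a valuation ring $O$ of $L$ dominating $R$ such that $u=\ph(t)$ lies in $O$ and has residue class $\bar u$ transcendental over $\kappa$. Let $s\in\ph^{-1}(O)$. For distinct $n,n'\geq1$, the element $\bar u^n-\bar u^{n'}$ is transcendental over $\kappa$. Hence $\ph(s+t^n)$ is mobile for all but at most one $n\geq1$, and for these $n$ we have $\ph(s+t^n)\sim\psi(s+t^n)$ by Step 2. Also $\ph(t)\sim\psi(t)$.

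In characteristic $0$ it follows that $\ph(s)=\psi(s)$. In characteristic $p$, Lemma~\ref{lem:exp} gives $\ph(s)^{p^a}=\psi(s)^{p^b}$ with $a,b$ independent of $s$. As $K$ is the fraction field of $\ph^{-1}(O)$, we are done.
\end{proof}

\section{Artin--Schreier classes and poles}

We now prove Theorem~\ref{thm:main}(2). Write $\wp(h)=h^p-h$.

\subsection{Laurent series}

The following lemma is essentially \cite[Proposition~4.1]{AS}. We include a shortened form of the argument given there.

\begin{lemma}\label{lem:AS}
Let $\Omega$ be algebraically closed of characteristic $p$, and let $v$ be the valuation of $\Omega(\!(z)\!)$. Let $u,w\in\Omega(\!(z)\!)$ satisfy $v(u)<0$ and $u^n-w^n\in\wp(\Omega(\!(z)\!))$ for all $n\geq1$. Then $u\sim w$.
\end{lemma}

\begin{proof}
Put $h'=z\,dh/dz$, so that $v(h')\geq v(h)$. The hypothesis is preserved if we replace $u$ or $w$ by a $p$-th root. If $v(w)\geq0$, it is also preserved if we replace $w$ by $0$, since $\wp$ is surjective on $\Omega[[z]]$. So we may assume that $u'\neq0$, and that either $w=0$ or $w'\neq0$. Exchanging $u$ and $w$ if necessary, we have $v(u)\leq v(w)$. We will show that $u=w$, which also rules out the case $w=0$.

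If $u^n-w^n=\wp(h)$, then $v(h)\geq nv(u)/p$. For $p\nmid n$, differentiation shows that
\[
c_n=u^{n-1}u'-w^{n-1}w'
\]
equals $-h'/n$, so $v(c_n)\geq nv(u)/p$. Consider the identity
\[
c_{n+p}-w^pc_n=u^{n-1}u'(u-w)^p
\]
as $n\to\infty$ with $p\nmid n$. The left side has valuation at least $nv(u)/p-O(1)$. If $u\neq w$, the right side has valuation $nv(u)+O(1)$. This is impossible, because $v(u)<0$.
\end{proof}

\subsection{Global functions}

\begin{prop}\label{prop:AS}
Let $Y$ be an integral scheme of finite type over a Noetherian $\bF_p$-algebra $R$, let $X$ be an $\bF_p$-scheme, and let $f,g\colon Y\to X$ satisfy \textup{(a$''$)}. Suppose that $f^*t$ is not integral over $R$ for some $t\in\dO(X)$. Then there are $a,b\geq0$ such that
\[
(f^*s)^{p^a}=(g^*s)^{p^b}\qquad\text{for all }s\in\dO(X).
\]
\end{prop}

\begin{proof}
We may assume that $R$ is a subring of the function field $L$ of $Y$. Since $u=f^*t$ is not integral over $R$, its inverse is a non-unit of the Noetherian domain $R[u^{-1}]$. By (V1) there is a discrete valuation $v$ on $L$ with $v(u)<0$. By Cohen's structure theorem, the valued field $L$ embeds into some $\Omega(\!(z)\!)$ with $\Omega$ algebraically closed.

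For $s\in\dO(X)$, condition (a$''$) for the torsor $\wp(y)=s^n$ gives $(f^*s)^n-(g^*s)^n\in\wp(L)$. By Lemma~\ref{lem:AS}, we have $f^*s\sim g^*s$ whenever $v(f^*s)<0$. This applies to $t$, and to $s+t^n$ for arbitrary $s$ and large $n$. Now use Lemma~\ref{lem:exp}.
\end{proof}

If $X$ is quasi-affine, then $X\to\Spec\dO(X)$ is a monomorphism, and the conclusion of Proposition~\ref{prop:AS} is (c). This proves Theorem~\ref{thm:main}(2).

\section{Families of covers}\label{sec:cartier}

It remains to prove Theorem~\ref{thm:bc} and Theorem~\ref{thm:main}(3). The idea is that an \'etale cover of the affine line carries a canonical finite set of functions, namely those fixed by a Cartier operator. They generate the cover generically, and their characteristic polynomials, suitably averaged, vary regularly in every family. Throughout, $\Omega$ denotes an algebraically closed field of characteristic $p$.

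\subsection{The Cartier operator}

Let $A$ be a perfect $\bF_p$-algebra. An additive operator $\Lambda$ on an $A$-module is \emph{$p^{-1}$-linear} if $\Lambda(c^pm)=c\Lambda(m)$ for $c\in A$. For any $r\times r$ matrix $(c_{ij})$ over $A$, the homomorphism
\begin{equation}\label{eq:lang}
\bG_{a,A}^r\to\bG_{a,A}^r,\qquad (w_i)_i\mapsto\Big(w_i^p-\sum_jc_{ij}w_j\Big)_i
\end{equation}
is finite and free of rank $p^r$. Indeed, by considering leading terms we see that the monomials with all exponents less than $p$ form a basis. This has the following well-known consequence.

\begin{lemma}\label{lem:lang}
Let $M\to M'$ be an equivariant linear surjection of finite-dimensional $\Omega$-vector spaces with $p^{-1}$-linear operators $\Lambda$. Then the group of fixed points $M^\Lambda$ is finite and surjects onto $M'^\Lambda$.
\end{lemma}

\begin{proof}
Choose a basis $m_j$ of $M$, and write $\Lambda m_j=\sum_ic_{ij}m_i$. Then $1-\Lambda$ sends $\sum w_j^pm_j$ to the vector with coordinates \eqref{eq:lang}. So $1-\Lambda$ is surjective with finite kernel. The same holds on the kernel of $M\to M'$, and the snake lemma concludes.
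\end{proof}

Let $B$ be a finite \'etale $A[x]$-algebra. Its relative Frobenius is an isomorphism, so every $b\in B$ can be written uniquely as
\[
b=b_0^p+xb_1^p+\dots+x^{p-1}b_{p-1}^p,\qquad b_i\in B.
\]
We put $\Lambda(b)=b_0$. In terms of differentials, the Cartier operator sends $b\,dx/x$ to $\Lambda(b)\,dx/x$. The map $\Lambda$ is additive, satisfies $\Lambda(c^pb)=c\Lambda(b)$ for all $c\in B$, and commutes with base change to other perfect rings. For $\xi\colon A\to\Omega$ we write $B_\xi=B\otimes_A\Omega$.

The degree estimate in the next proof is familiar from Christol's theorem \cite{Chr} and from Anderson's trace formula \cite{And}.

\begin{lemma}\label{lem:nucleus}
There is a finitely generated $\Lambda$-stable $A$-submodule $N\subseteq B$ such that, for every $\xi\colon A\to\Omega$, the image $N_\xi$ of $N\otimes_A\Omega$ in $B_\xi$ contains $B_\xi^\Lambda$. The group $B_\xi^\Lambda$ is finite and spans $B_\xi\otimes_{\Omega[x]}\Omega(x)$ over $\Omega(x)$.
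\end{lemma}

\begin{proof}
Choose finitely many generators $e_j$ of the $A[x]$-module $B$. Let $B_{\leq d}$ be the $A$-span of the $x^ie_j$ with $i\leq d$. Choose $c\geq0$ such that $\Lambda(x^ie_j)\in B_{\leq c}$ for all $j$ and all $i<p$. From $\Lambda(x^{pm+i}e_j)=x^m\Lambda(x^ie_j)$ we obtain
\[
\Lambda(B_{\leq d})\subseteq B_{\leq\lfloor d/p\rfloor+c},
\]
and likewise in every $B_\xi$. Hence $N=B_{\leq2c}$ is stable. Since $\lfloor d/p\rfloor+c<d$ for $d>2c$, every fixed element of $B_\xi$ lies in $N_\xi$. Finiteness follows from Lemma~\ref{lem:lang}.

The algebra $B_\xi/xB_\xi$ is isomorphic to $\Omega^n$ for some $n$. As $b\equiv\Lambda(b)^p$ modulo $x$, the map $N_\xi\to\Omega^n$ intertwines $\Lambda$ with the inverse of Frobenius. It is surjective, because $N$ contains the $e_j$. By Lemma~\ref{lem:lang}, the group $B_\xi^\Lambda$ surjects onto $\bF_p^n$. By Nakayama's lemma, it therefore generates $B_\xi$ as a module after localization at the prime $(x)$ of $\Omega[x]$.
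\end{proof}

\subsection{Covers of the affine line}

\begin{prop}\label{prop:line}
Let $X$ be a quasi-compact and quasi-separated $\bF_p$-scheme, and let $W\to\bA^1_X$ be finite \'etale. For $\xi\in X(\Omega)$, let $M_\xi\subseteq\overline{\Omega(x)}$ be the splitting field of the generic fibre of $W_\xi\to\bA^1_\Omega$. Then $M_\xi$ depends only on the homomorphism $\xi^*\colon\dO(X)\to\Omega$.
\end{prop}

\begin{proof}
Passing to the perfection $\varprojlim_FX$ does not change $X(\Omega)$, and it replaces $\dO(X)$ by $\varinjlim_F\dO(X)$. So we may assume that $X$ is perfect, and in particular reduced.

Put $B_\xi=\dO(W_\xi)$. For $b\in B_\xi$, let $\chi_b\in\Omega[x][T]$ be the characteristic polynomial of multiplication by $b$ on the $\Omega[x]$-module $B_\xi$. The order of $B_\xi^\Lambda$ is a power of $p$, so we may define
\[
Q_\xi=\Big(\prod_{b\in B_\xi^\Lambda}\chi_b\Big)^{1/\#B_\xi^\Lambda}\in\Omega[x^{1/p^\infty},T^{1/p^\infty}].
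\]
The roots of $Q_\xi$ in $\overline{\Omega(x)}$ are the images of the elements of $B_\xi^\Lambda$ under all $\Omega[x]$-algebra maps $B_\xi\to\overline{\Omega(x)}$. By Lemma~\ref{lem:nucleus}, they generate $M_\xi$ over $\Omega(x)$.

It thus suffices to find, for each monomial in $x$ and $T$, a function on $X$ whose value at every geometric point $\xi$ is the corresponding coefficient of $Q_\xi$. On a reduced scheme such functions are unique, so local solutions glue. We may therefore assume that $X=\Spec A$ and $W=\Spec B$.

Let $n_1,\dots,n_r$ generate the module $N$ of Lemma~\ref{lem:nucleus}, and write $\Lambda(n_j)=\sum_ic_{ij}n_i$ with $c_{ij}\in A$. Let $G=\Spec D$ be the kernel of \eqref{eq:lang}. It is a finite free group scheme of rank $p^r$ over $A$, with coordinates $w_1,\dots,w_r$. Put
\[
\beta=\sum_jn_j\otimes w_j^p\in B\otimes_AD,
\]
and let $\chi\in A[x][T]$ be the characteristic polynomial of $\beta$ on the finite projective $A[x]$-module $B\otimes_AD$.

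Fix $\xi$. Give $\Omega^r$ the $p^{-1}$-linear operator with matrix $(c_{ij})$. Its fixed points are the vectors $(w_j^p)_j$ with $w\in G_\xi(\Omega)$, and the $n_j$ define an equivariant surjection $\Omega^r\to N_\xi$. By Lemmas~\ref{lem:lang} and~\ref{lem:nucleus}, the map $w\mapsto\beta(w)$ is a surjective homomorphism $G_\xi(\Omega)\to B_\xi^\Lambda$.

As $G_\xi$ is a group scheme, all its local rings have the same length $\mu$, and $\mu\cdot\#G_\xi(\Omega)=p^r$. Using composition series of these local rings, we find that $\chi$ specializes at $\xi$ to
\[
\prod_{w\in G_\xi(\Omega)}\chi_{\beta(w)}^{\,\mu}
=\prod_{b\in B_\xi^\Lambda}\chi_b^{\,p^r/\#B_\xi^\Lambda}
=Q_\xi^{p^r}.
\]
The coefficients of $\chi^{1/p^r}$ are the required functions.
\end{proof}

\subsection{Change of base field}

\begin{prop}\label{prop:constant}
Let $h\colon Y\to X$ be a morphism of non-empty schemes of finite type over an algebraically closed field $k$ of characteristic $p$, such that every function on $X$ is constant on $Y$. Let $S$ be an integral affine $k$-variety, and let $W\to X\times S$ be finite \'etale. Then the pullbacks of $W$ to $Y\times\{s\}$, for $s\in S(k)$, are all isomorphic as covers of $Y$.
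\end{prop}

\begin{proof}
\emph{Step 1: reduction to the affine line.}
Any two distinct closed points of $S$ lie on an irreducible curve \cite[Lemma, p.~56]{Mum}. Normalizing it, we may assume that $S$ is a smooth connected curve. Since non-empty opens of $S$ meet, it is enough to treat a neighbourhood of each point. So we may assume that $S$ is affine and admits an \'etale map $x_0\colon S\to\bA^1_k$.

We use a standard trick, see for example \cite{Ked}. If $\phi\in\dO(S)$ has a pole at every point at infinity, then $x=x_0+\phi^{pn}$ defines a finite \'etale map $S\to\bA^1_k$ for large $n$. By means of this map, $W$ becomes a finite \'etale cover of $\bA^1_X$.

\smallskip
\noindent\emph{Step 2: splitting all fibres at once.}
Fix $y_0\in Y(k)$. Choose a connected finite \'etale cover $S'\to S$ such that $S'\to\bA^1_k$ splits $W_{h(y_0)}\to\bA^1_k$. Let $\xi\in Y(\Omega)$ be any geometric point. By assumption, the $\Omega$-points $h(\xi)$ and $h(y_0)$ induce the same map $\dO(X)\to\Omega$. By Proposition~\ref{prop:line}, the cover $W_{h(\xi)}\times_{\bA^1_k}S'$ of $S'_\Omega$ is generically trivial. As $S'_\Omega$ is normal, it is trivial.

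Let $W'\to Y\times S'$ be the pullback of $W\to X\times S$. Its fibre $W'_\xi=W_{h(\xi)}\times_SS'$ is open and closed in $W_{h(\xi)}\times_{\bA^1_k}S'$. Hence $W'_\xi$ is a trivial cover of $S'_\Omega$, for every $\xi$.

\smallskip
\noindent\emph{Step 3: descent.}
Fix $s_0\in S'(k)$, and let $W_0$ be the restriction of $W'$ to $Y\times\{s_0\}$. As $S'\to S$ is surjective, it suffices to show that $W'\simeq W_0\times S'$. By Step 2, over each geometric point $\xi$ of $Y$ there is a unique such isomorphism $\alpha_\xi$ which is the identity over $s_0$.

Let $\widetilde Y$ be the normalization of $Y_\red$. Over a generic point of $\widetilde Y$, uniqueness shows that $\alpha_\xi$ is Galois invariant, so it descends to the residue field. By normality of $\widetilde Y\times S'$, these generic isomorphisms extend to an isomorphism $\alpha$ over $\widetilde Y\times S'$. It is the identity over $\widetilde Y\times\{s_0\}$, since it is so generically. Therefore it induces $\alpha_\xi$ on every geometric fibre.

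It follows that the two pullbacks of $\alpha$ to $(\widetilde Y\times_Y\widetilde Y)\times S'$ agree on geometric points, so they are equal. Finite surjective maps of Noetherian schemes satisfy descent for finite \'etale covers \cite[IX, Th\'eor\`eme~4.7]{SGA1}. Thus $\alpha$ descends to $Y\times S'$.
\end{proof}

\begin{rmk}\label{rmk:sigma}
In the setting of Theorem~\ref{thm:bc}, an element $\sigma\in\Aut(K/k)$ defines an automorphism $\sigma_Y=\id_Y\times\Spec(\sigma)$ of $Y_K$ over $Y$. So if (ii) holds, the two maps $h_K$ and $h_K\circ\sigma_Y$ satisfy (a). Given $\tau\in K\setminus k$, we can choose $\sigma$ with $\sigma(\tau)=\tau+1$, by extending $\tau$ to a transcendence basis of $K/k$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:bc}]
Assume (i). The map $\pi_1(Y_K)\to\pi_1(Y)$ is surjective, because connected $k$-schemes stay connected over $K$. It therefore suffices to show that, for every finite \'etale cover $\mathcal W$ of $X_K$, the pullback $h_K^*\mathcal W$ comes from a cover of $Y$.

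The cover $\mathcal W$ comes from a finite \'etale cover $W$ of $X\times S$, where $S$ is the spectrum of a finitely generated $k$-subalgebra of $K$. Since $\dO(X_K)=\dO(X)\otimes_kK$, Proposition~\ref{prop:constant} applies over $K$ to $h_K$, $S_K$ and $W_K$. At the tautological point of $S(K)$, the pullback to $Y_K$ is $h_K^*\mathcal W$. At a point of $S(k)\subseteq S(K)$, it comes from a cover of $Y$. This proves (ii).

Now assume (ii), and choose $\tau$ and $\sigma$ as in Remark~\ref{rmk:sigma}. Suppose that some $t\in\dO(X)$ is not constant on $Y$. As $Y$ is connected, $t$ is non-constant on some reduced irreducible component $Y'$, so its pullback to the integral scheme $Y'_K$ is transcendental over $K$. Apply Proposition~\ref{prop:AS} to the restrictions of $h_K$ and $h_K\circ\sigma_Y$ to $Y'_K$, with $s=\tau$. We obtain $\tau^{p^a}=\tau^{p^b}+1$, which is impossible for transcendental $\tau$.

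The last assertion is the case where $h$ is the identity of $X_\red$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
A quasi-affine $X$ is \'etale rigid by part (2) and Remark~\ref{rmk:field}. So assume that $X$ is not quasi-affine, and put $K=\bar k$. We use that being separated and being quasi-affine are both insensitive to extension of the base field.

\smallskip
\noindent\emph{Case 1: $X$ is not separated.}
The diagonal of $X_K\times_KX_K$ is locally closed but not closed. Hence there is an irreducible curve in its closure which meets the diagonal without being contained in it. Let $Y$ be the normalization of an affine open of this curve with the same property. The two projections give distinct maps $f,g\colon Y\to X$ with infinite image, which agree on a dense open $U\subseteq Y$. As $\pi_1(U)\to\pi_1(Y)$ is surjective, (a) holds. By Lemma~\ref{lem:generic}, condition (b) fails, and so does (c).

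\smallskip
\noindent\emph{Case 2: $X$ is separated.}
Write $X=X_0\otimes_{k_0}k$. Let $k_1\subsetneq K$ be the algebraic closure of $k_0$, and put $X_1=X_0\otimes_{k_0}k_1$. Among all $k_1$-morphisms $\alpha\colon X_1\to\bA^n_{k_1}$, with $n$ arbitrary, choose one for which the closed subset
\[
X_1\times_{\bA^n}X_1\subseteq X_1\times_{k_1}X_1
\]
is minimal. Adding a further function as a coordinate does not shrink this subset. So every function on $X_1$ is constant on each closed fibre of $\alpha$.

If $\alpha$ were quasi-finite, then $X_1$ would be quasi-affine by Zariski's main theorem. Hence some closed fibre contains a locally closed smooth connected curve $C$. Functions on the connected component of $X_1$ containing $C$ extend to $X_1$, so the inclusion of $C$ in that component satisfies condition (i) of Theorem~\ref{thm:bc}.

Choose $\tau\in k$ transcendental over $k_0$, and $\sigma\in\Aut(K/k_1)$ with $\sigma(\tau)=\tau+1$. Put
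\[
Y=C_K,\qquad f\colon C_K\to X_K\to X,\qquad g=f\circ\sigma_C.
\]
Both maps have infinite image, since $X_K\to X$ has finite fibres. They satisfy (a) by Theorem~\ref{thm:bc} and Remark~\ref{rmk:sigma}. Since $f^*\tau=\tau$ and $g^*\tau=\tau+1$, they do not satisfy (c). By part (1), they do not satisfy (b) either.
\end{proof}

\begin{thebibliography}{EGA II}

\bibitem[AS23]{AS} P.~Achinger and J.~Stix, \emph{Topological rigidity of maps in positive characteristic and anabelian geometry}, arXiv:2310.11591 (2023).

\bibitem[And00]{And} G.~W.~Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem[Chr79]{Chr} G.~Christol, \emph{Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. \textbf{9} (1979), 141--145.

\bibitem[EGA II]{EGAII} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES \textbf{8} (1961).

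\bibitem[Har80]{Har} D.~Harbater, \emph{Moduli of $p$-covers of curves}, Comm. Algebra \textbf{8} (1980), 1095--1122.

\bibitem[Ked05]{Ked} K.~S.~Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic}, J. Algebraic Geom. \textbf{14} (2005), 187--192.

\bibitem[Lan24]{Lan} A.~Landesman, \emph{Invariance of the tame fundamental group under base change between algebraically closed fields}, Essential Number Theory \textbf{3} (2024), 1--18.

\bibitem[Mum70]{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Nag62]{Nag} M.~Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Sti02]{Stix} J.~Stix, \emph{Affine anabelian curves in positive characteristic}, Compositio Math. \textbf{134} (2002), 75--85.

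\bibitem[Tam02]{Tam} A.~Tamagawa, \emph{Fundamental groups and geometry of curves in positive characteristic}, in: Arithmetic fundamental groups and noncommutative algebra, Proc. Sympos. Pure Math. 70, Amer. Math. Soc., 2002, 297--333.

\bibitem[Zha19]{Zha} J.~Zhang, \emph{Moduli of certain wild covers of curves}, arXiv:1904.03763 (2019).

\end{thebibliography}

\end{document}
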